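\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title[An Eyring--Kramers law for interacting neurons]{An Eyring--Kramers law for the last spiking time of systems of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ neurons in mean-field interaction, with spiking rate $\lambda$, leak rate $\alpha$, synaptic weight $h$ and reset to $0$. The system emits its last spike at a finite time $L^N$. We find the exact asymptotics of $L^N$ near the phase transition, for a class of rates that includes saturating linear ones. Let $\eps=h\lambda'(0)/\alpha-1$. For all $\eps$ in an interval $(0,\eps_0]$ that does not depend on $N$, we prove that $\alpha\E L^N\sim K(\eps)N^{-1/2}e^{NV(\eps)}$ and that $L^N/\E L^N$ converges to an exponential law. These asymptotics hold uniformly down to the critical window $\eps=O(N^{-1/2})$. Inside the window, $\alpha L^N/\sqrt N$ converges to the absorption time of a logistic Feller diffusion. The system is not reversible and its mean-field limit is infinite-dimensional. The proof reduces it to one dimension by solving a Hamilton--Jacobi equation and a transport equation on a Banach space of moments.
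\end{abstract}

\maketitle

{\it MSC 2020}: 60K35, 60F10, 60J76, 92C20.

\section{Introduction}

This paper is about the lifetime of the activity of a network of $N$ spiking neurons. A neuron with membrane potential $u$ fires at rate $\lambda(u)$. It then returns to potential $0$ and raises the potential of every other neuron by $h/N$. Between spikes all potentials decay at rate $\alpha$. The model goes back to Galves and L\"ocherbach \cite{GL}, and mean-field limits of such systems are studied in \cite{DGLP,FL,RT,CTV}. When $\lambda(0)=0$, the limit equation has a non-trivial equilibrium as soon as $h\lambda'(0)>\alpha$. Yet Duarte and Ost \cite{DO} showed that the finite network always falls silent, after a last spike at some time $L^N$. The question is how large $L^N$ is.

The closest earlier work is by L\"ocherbach and Monmarch\'e \cite{LM}. For $\lambda(u)=(ku)\wedge\lambda_*$, they prove a lower bound $e^{cN}$ on $L^N$ when $kh>\alpha+\lambda_*$. For much stronger coupling, they show that certain exit times related to $L^N$ are asymptotically exponential. These results do not identify the exponential growth rate of $L^N$, and they stay away from the threshold $kh=\alpha$. Here we obtain the rate, the prefactor and the limit law of $L^N$ on a fixed interval of couplings above the threshold, together with its behavior at the threshold. Our method is perturbative in the distance to the threshold and does not treat strong coupling.

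Equivalents of the form $KN^{a}e^{NV}$ for metastable times are known as Eyring--Kramers laws. They were proven in \cite{BEGK} for reversible diffusions and in \cite{BLM} for a large class of non-reversible ones with a Gibbs measure; see \cite{BR} for a formal derivation without a Gibbs measure. For extinction times they are known for one-dimensional birth and death processes \cite{AD,CCM}. The logistic process is understood in all regimes \cite{Fox}, including its critical window \cite{DL}, and our theorems have the same form as these results. In higher dimension, extinction times are usually computed by the WKB method, see \cite{AM,Cl}. For mean-field systems whose order parameter is a measure, even the exponential rate is a delicate matter. We refer to the discussion in \cite{Mon}, where exponential lower bounds and exponentiality of exit times are proven for interacting diffusions. To our knowledge, neither the exponential rate of $L^N$ nor its critical behavior has been determined in the literature.

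We now describe the proof and the organization of the paper. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:small} reduces the problem to small potentials and introduces coordinates in which the drift is linear. In Section~\ref{sec:HJ} we construct a function $\ell_N$ of these coordinates and a one-dimensional scale function $S$ such that $S(\ell_N)$ is harmonic up to a relative error $O(N^{-2})$ between extinction and equilibrium. This is accurate enough to capture the prefactor. In Section~\ref{sec:occ} we deduce that the occupation times of $\ell_N$ are asymptotically those of a one-dimensional diffusion, and we conclude with Kac's moment formula.

Several ideas are borrowed. The ansatz $S(\ell+\ell_1/N)$, with an eikonal equation for $\ell$ and a transport equation for $\ell_1$, is modeled on the quasimodes of \cite{BLM}. The picture of extinction as a zero-energy heteroclinic orbit comes from the physics literature \cite{AM}. The invariant manifolds are built by the Lyapunov--Perron method, as in \cite{Hen,VG}. The main difficulty here is that neither a quasi-potential nor an invariant measure is available. The Hamilton--Jacobi equation has to be solved in infinite dimension, smoothly up to both the equilibrium and the silent state, and uniformly as these two points merge.

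\subsection*{General notation}
\begin{itemize}
\item For $u\in\R_+^N$ we write $\bar u=\frac1N\sum_iu_i$ and $\overline{f(u)}=\frac1N\sum_if(u_i)$.
\item $\nabla$ is the Fr\'echet derivative. Products of Banach spaces carry the maximum norm.
\item $c$ and $C$ denote positive constants that may change from line to line.
\end{itemize}

\section{The model and main results}\label{sec:results}

Let $U=U^N$ be the Markov process on $\R_+^N$ with generator
\[
Af(u)=\sum_{i=1}^N\lambda(u_i)\big[f(u^{(i)})-f(u)\big]-\alpha\sum_{i=1}^Nu_i\,\partial_if(u),
\]
where $u^{(i)}_i=0$ and $u^{(i)}_j=u_j+h/N$ for $j\ne i$. Let $L^N$ be its last spiking time, with $L^N=0$ if there is no spike.

\begin{ass}\label{ass}
The function $\lambda:\R_+\to\R_+$ is bounded, non-decreasing and Lipschitz, and agrees near $0$ with a convergent power series. Moreover $k:=\lambda'(0)>0$ and $\lambda(u)\le ku$ for all $u\ge0$.
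\end{ass}

Examples are $(ku)\wedge\lambda_*$, $\tanh u$ and $1-e^{-u}$. Concavity is not required. We fix $\lambda$ and $\alpha$, let $h$ vary, and set
\[
\eps=\frac{kh}{\alpha}-1,\qquad \beta=1-\frac{\alpha\lambda''(0)}{2k^2}\ \ge1 .
\]
The initial condition is any sequence $U^N(0)\in\mathcal K_R^N$, where $R\geq 1$ is arbitrary but fixed and
\[
\mathcal K^N_R=\{u\in\R_+^N:\ \max\nolimits_iu_i\le R,\ \bar u\ge1/R\}.
\]

\begin{theo}\label{th:EK}
Grant Assumption~\ref{ass}. There exist $\eps_0>0$ and continuous functions $V,K:(0,\eps_0]\to(0,\infty)$, depending only on $\lambda$ and $\alpha$, with the following property. Let $\eps\in(0,\eps_0]$ be fixed or, more generally, depend on $N$ in such a way that $N\eps^2\to\infty$. Then, as $N\to\infty$,
\[
\E L^N=(1+o(1))\,\frac{K(\eps)}{\alpha\sqrt N}\,e^{NV(\eps)},
\qquad
\sup_{t\ge0}\big|\P(L^N>t\,\E L^N)-e^{-t}\big|\longrightarrow0 .
\]
Moreover,
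\[
V(\eps)=\frac{\eps^2}{\beta}\,(1+O(\eps)),\qquad K(\eps)=\frac{\sqrt{\pi\beta}}{\eps^2}\,(1+O(\eps)).
\]
\end{theo}

The exponent $V$ is the action \eqref{eq:V} of an orbit of the Hamiltonian system \eqref{eq:ham}. The prefactor $K$ is given by \eqref{eq:K}.

To describe the critical window, let $\theta\in\R$ and consider the logistic Feller diffusion
\[
d\Upsilon_t=\Upsilon_t(\theta-\beta\Upsilon_t)\,dt+\sqrt{\Upsilon_t}\,dW_t,
\]
where $W$ is a Brownian motion. Infinity is an entrance boundary. Let $\mathcal T_\theta$ be the hitting time of $0$ starting from infinity.

\begin{theo}\label{th:crit}
Grant Assumption~\ref{ass} and suppose that $\sqrt N\eps\to\theta\in\R$. Then $\alpha L^N/\sqrt N$ converges in law to $\mathcal T_\theta$, and its expectation converges to $\E\mathcal T_\theta$. In particular, at $h=\alpha/k$,
\[
\E L^N\sim\frac{\pi^{3/2}}{2\alpha}\sqrt{\frac N\beta}\,.
\]
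\end{theo}

Both theorems are proven in Section~\ref{sec:concl}.

\begin{rem}
For fixed $\eps<0$ we have $A\bar u\le\alpha\eps\bar u$. Hence $\P(L^N>t)\le (k/\alpha)NRe^{\alpha\eps t}$ and $\E L^N=O(\ln N)$. As $h$ crosses $\alpha/k$, the lifetime thus passes from at most $\ln N$, through $\sqrt N$, to $N^{-1/2}e^{NV}$. We do not compute $\eps_0$.
\end{rem}

\section{Reduction to small potentials}\label{sec:small}

Replacing $U(t)$ by $(k/\alpha)U(t/\alpha)$, we assume from now on that $\alpha=k=1$. Then
\[
h=1+\eps,\qquad \lambda(u)\le u,\qquad \lambda(u)=u-(\beta-1)u^2+O(u^3).
\]
A small number $\delta>0$ will be chosen after the constructions of Sections~\ref{sec:H}--\ref{sec:transport}. We then choose $\eps_0\le\delta/16$ small in terms of $\delta$, and we work with $|\eps|\le\eps_0$ and $N$ large. Constants do not depend on $N$, $\eps$ or $\delta$ unless this is indicated.

\subsection{Entering a neighborhood of zero}
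Let $\tau_\cB$ be the hitting time of $\cB=\{u:\max_iu_i\le\delta/2\}$.

\begin{lem}\label{lem:enter}
We have $\E_u\tau_\cB\le C_\delta\max_iu_i$ for all $u$. Moreover,
\[
\lim_{c\to0}\ \limsup_{N\to\infty}\ \sup_{u\in\mathcal K_R^N}\P_u\big(\bar U(\tau_\cB)<c\big)=0 .
\]
\end{lem}

\begin{proof}
Let $Y^+$ start from $\max_iu_i$, decay at rate $1$ and jump by $h/N$ at every spike. Then $U_i\le Y^+$ for all $i$. Since $\lambda$ is non-decreasing, $\overline{u\lambda(u)}\ge\frac12\bar u\,\lambda(\bar u/2)$. With $c_0=\frac12\lambda(\delta/32)$ we therefore have
\[
AY^+\le-Y^++2\bar u,\qquad A\bar u\le\eps\bar u-\overline{u\lambda(u)}\le\big(\eps-c_0\mathbf 1_{\{\bar u\ge\delta/16\}}\big)\bar u .
\]
If $\eps_0\le c_0/4$, then $A(Y^++4\bar u/c_0)\le-Y^++3\delta/16$. This is at most $-\delta/4$ when $Y^+>\delta/2$, and Dynkin's formula gives the first claim.

Neuron $i$ can only spike at the points of its own Poisson clock of rate $\|\lambda\|_\infty$. If this clock does not ring in $[0,t]$, then $U_i\ge e^{-t}u_i$ on $[0,t]$. The clocks are independent. By Chebyshev's inequality, $\inf_{[0,t]}\bar U\ge e^{-(1+\|\lambda\|_\infty)t}/(2R)$ with probability tending to $1$, uniformly on $\mathcal K_R^N$. Since $\P_u(\tau_\cB>t)\le C_\delta R/t$, the second claim follows.
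\end{proof}

\subsection{Coordinates}
Suppose that $U(0)\in\cB$. Let $Y$ start from $\bar U(0)$, decay at rate $1$ and jump by $h/N$ at every spike. Put $Z_i=Y-U_i$. Then $Z_i$ decays at rate $1$ and is unaffected by the spikes of the other neurons. When neuron $i$ spikes, $Z_i$ jumps to $Y(t-)+h/N$. We still write $A$ for the generator of $(Y,Z)$. To a state $(y,z_1,\dots,z_N)$ we associate
\[
x=(y,m),\qquad m=(m_j)_{j\ge1},\qquad m_j=\overline{z^j}.
\]
Let $\tau=\inf\{t:Y(t)>\delta\}$ and
\[
\cD=\{0\le y\le\delta,\quad-\delta\le z_i\le y\ \text{for all }i,\quad0\le m_1\le3\delta y,\quad m_2\le3\delta y\}.
\]
The initial state is in $\cD$, because $m_1=0$ and $m_2\le\overline{u^2}\le\delta y/2$. The decay preserves $\cD$. A spike from a state of $\cD$ increases $3\delta y$ by $3\delta h/N$. It increases $m_1$ by an amount in $[0,(2\delta+h/N)/N]$, and $m_2$ by at most $(\delta+h/N)^2/N$. So the process stays in $\cD$ before time $\tau$, and $m_1\le3\delta y$ still holds at time $\tau$. On $\cD$,
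\begin{equation}\label{eq:cone}
\begin{gathered}
0\le u_i\le2\delta,\qquad|m_j|\le3\delta^{(j-1)\vee1}y,\\
\bar u=y(1+O(\delta)),\qquad\overline{\lambda(u)}=y(1+O(\delta)).
\end{gathered}
\end{equation}

\section{A one-dimensional coordinate}\label{sec:HJ}

In this section $\lambda$ stands for its power series at $0$, and $\eps$ is treated as an additional variable near $0$. \emph{Smooth} means having bounded derivatives near the origin, jointly in all variables, up to a finite order. This order is $30$ in Lemma~\ref{lem:center}. It drops by at most two in each of the fewer than ten later steps, and five derivatives suffice at the end.

\subsection{The Hamiltonian}\label{sec:H}
Let $\cW_r$ be the Banach algebra of real power series $f=\sum_{j\ge0}f_jz^j$, with norm $\|f\|_r=\sum_j|f_j|r^j$. For a small $\rho>0$ chosen below, let
\[
E=\{(m_j)_{j\ge1}:\rho^{-j}m_j\to0\},\quad\|m\|=\sup_j\rho^{-j}|m_j|,\qquad F=\{q\in\cW_{2\rho}:q_0=0\}.
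\]
Positions are $x=(y,m)\in\R\times E$ and momenta are $p=(\sigma,q)\in\R\times F$. They are paired by $\langle p,x\rangle=\sigma y+\sum_jq_jm_j$. Let $\Lambda$ multiply the $j$-th coordinate by $j$. Then $e^{-t\Lambda}$ is a strongly continuous semigroup of norm at most $e^{-t}$ on both $E$ and $F$. Define
\[
\iota(z)=(z^j)_{j\ge1},\qquad\Delta=\Delta(y,z)=(h,\iota(y)-\iota(z)),\qquad Bx=(-y,-\Lambda m),
\]
and, for $f\in\cW_\rho$,
\[
\mu_m(f)=f_0+\sum_{j\ge1}f_jm_j,\qquad\cR(f)=\mu_m\big(\lambda(y-\cdot)f\big).
\]
For a state in $\cD$ we have $\cR(f)=\frac1N\sum_i\lambda(u_i)f(z_i)$, and we use this formula for arbitrary functions $f$. If $x^z=x+\frac1N\Delta(y+h/N,z)$ denotes the position after a spike of a neuron located at $z$, then
\begin{equation}\label{eq:gen}
Af(x)=\nabla f(x)Bx+N\cR\big(f(x^{\cdot})-f(x)\big).
\end{equation}
Applying $A$ to $e^{-N\psi}$ leads to the equation $H(x,\nabla\psi)=0$, where
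\[
H(x,p)=\langle p,Bx\rangle+\cR(1-e^{-\vartheta}),\qquad\vartheta(z)=\langle p,\Delta\rangle=h\sigma+q(y)-q(z).
\]
The function $H$ is analytic near $0$, because $\Lambda$ maps $F$ boundedly into $\cW_\rho$. The equations $\dot x=\partial_pH$, $\dot p=-\partial_xH$ read
\begin{equation}\label{eq:ham}
\begin{aligned}
\dot y&=-y+h\cR(e^{-\vartheta}),\\
\dot m_j&=-jm_j+\cR\big((y^j-z^j)e^{-\vartheta}\big),\\
\dot\sigma&=\sigma-\mu_m\big(\lambda'(y-\cdot)(1-e^{-\vartheta})\big)-q'(y)\cR(e^{-\vartheta}),\\
\dot q_j&=jq_j-\big(\lambda(y-\cdot)(1-e^{-\vartheta})\big)_j .
\end{aligned}
\end{equation}
With $\xi=(y,m,\sigma,q)$, we write them as $\dot\xi=(0,-\Lambda m,0,\Lambda q)+\cN(\xi)$. Solutions are continuous paths that satisfy \eqref{eq:ham} coordinate by coordinate. Since $q$ has radius $2\rho$ and $m$ has radius $\rho$, the series defining $H$ and $\langle p,x\rangle$ can be differentiated term by term along solutions. In particular $H$ is conserved.

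The map $\cN$ is analytic near $0$. Its $x$-component vanishes when $x=0$, and its $p$-component vanishes when $p=0$. At $\xi=0$ and $\eps=0$, its linearization is
\begin{equation}\label{eq:lin}
\xi\mapsto\Big(\mu_m(\lambda(-\cdot)),\ \big(-\mu_m(z^j\lambda(-z))\big)_{j\ge1},\ 0,\ -\lambda(-\cdot)(\sigma-q)\Big).
\end{equation}
This has norm at most $2\|\lambda(-\cdot)\|_{2\rho}=O(\rho)$. Let $\eta=1/200$. We fix $\rho$, and then $\delta_0$, so that $\|\nabla_\xi\cN\|\le\eta/4$ for $\|\xi\|\le2\delta_0$ and $|\eps|\le\delta_0$, and so that each higher derivative is bounded there.

\subsection{The path to extinction}
We write $O_j$ for $O\big((|y|+|\sigma|+|\eps|)^j\big)$.

\begin{lem}\label{lem:center}
There is a smooth map $\Xi(y,\sigma)=(y,M,\sigma,Q)$ whose image is locally invariant under \eqref{eq:ham}. It satisfies $M(0,\sigma)=0$ and $Q(y,0)=0$, and the axes $\{y=0\}$ and $\{\sigma=0\}$ are invariant. On this manifold $M$, $\dot y$ and $\dot\sigma$ are $O_2$, and
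\[
H\circ\Xi=y\sigma H_0,\qquad H_0\text{ smooth},\qquad H_0=\eps-\beta y-\sigma/2+O_2 .
\]
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\chi$ be a $C^\infty$ function, constant near $\pm\infty$, with $|\chi|\le2\delta_0$, $|\chi'|\le1$ and $\chi(t)=t$ for $|t|\le\delta_0$. Let $\tilde\cN$ be $\cN$ with $(y,\sigma)$ replaced by $(\chi(y),\chi(\sigma))$. For $(y_0,\sigma_0)\in\R^2$ consider, for $t\in\R$,
\begin{gather*}
(y,\sigma)(t)=(y_0,\sigma_0)+\int_0^t(\tilde\cN_y,\tilde\cN_\sigma)(\xi(r))\,dr,\\
m(t)=\int_{-\infty}^te^{-(t-r)\Lambda}\tilde\cN_m(\xi(r))\,dr,\qquad q(t)=-\int_t^\infty e^{-(r-t)\Lambda}\tilde\cN_q(\xi(r))\,dr .
\end{gather*}
For each of the norms $\|\xi\|_{(j)}=\sup_te^{-j\eta|t|}\|\xi(t)\|$, $1\le j\le31$, the linear integral operator above has norm at most $1/\eta$. So the right-hand side is a $\frac14$-contraction for $\|\cdot\|_{(1)}$ on the continuous paths with $\|m\|,\|q\|\le\delta_0$, a set that it preserves.

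Let $\xi^i$ be the Picard iterates started from $0$. Differentiating $\tilde\cN(\xi^i)$ $j$ times in $(y_0,\sigma_0,\eps)$ gives $\nabla_\xi\tilde\cN(\xi^i)\nabla^j\xi^i$, plus products of lower derivatives of total order at most $j$. By induction on $j$,
\[
\|\nabla^j\xi^{i+1}\|_{(j)}\le\tfrac14\|\nabla^j\xi^i\|_{(j)}+C_j .
\]
These derivatives are thus bounded uniformly in $i$. By interpolation with the $C^0$ convergence, the fixed point is $C^{30}$ in the parameters for each $t$. Put $\Xi(y_0,\sigma_0)=\xi(0)$. Uniqueness and a time shift give $\xi(t)=\Xi(y(t),\sigma(t))$. If $y_0=0$ all iterates have $x\equiv0$, and if $\sigma_0=0$ they have $p\equiv0$. This proves the invariance statements. It also shows that $H\circ\Xi$ vanishes on both axes, which gives the factorization.

{\bf Step 2.} At $y_0=\sigma_0=\eps=0$, the derivative of the fixed point in $(y_0,\sigma_0)$ solves the integral equations with $\tilde\cN$ replaced by \eqref{eq:lin}. The equation for $m$ is then closed and homogeneous, so its solution is $0$. Hence $M=O_2$. By \eqref{eq:lin}, $\dot y$ and $\dot\sigma$ are $O_2$, and therefore so is $\dot q=\nabla Q\,(\dot y,\dot\sigma)$. The equation for $\dot q_1$ reads $\dot q_1=Q_1+\sigma+O_2$. Thus $Q_1=-\sigma+O_2$ and $\vartheta(0)=\sigma+\eps\sigma-\sigma y+O_3$. Finally, $H$ is affine in $m$ with $\partial_mH=-\dot q$, so
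\[
H\circ\Xi=-\sigma y+\lambda(y)\big(1-e^{-\vartheta(0)}\big)-\langle\dot q,M\rangle=y\sigma(\eps-\beta y-\sigma/2)+O_4 .\qedhere
\]
\end{proof}

By the implicit function theorem, $\{H_0=0\}$ is a smooth curve $\sigma=\hat\sigma(y)$, with $\hat\sigma(s)=2(\eps-\beta s)+O(s^2+\eps^2)$. The function $\hat\sigma$ vanishes at a single point $s_*=\eps/\beta+O(\eps^2)$. Put
\[
\gamma(s)=(\gamma_x(s),\gamma_p(s))=\Xi(s,\hat\sigma(s)),
\]
and let $I$ be the closed interval with endpoints $0$ and $s_*$.

Since $y\sigma H_0$ is conserved, the planar vector field is tangent to $\{H_0=0\}$ away from the axes, and hence everywhere by continuity. It induces a motion $\dot s=b(s)$ with $b=O(s^2+\eps^2)$. The curve crosses the invariant axes transversally, so $b(0)=b(s_*)=0$ and $I$ is invariant. The arc $\gamma(I)$ has zero energy. It joins the rest point $\gamma(s_*)$, where $p=0$, to the rest point $\gamma(0)$, where $x=0$.

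\subsection{The Hamilton--Jacobi equation}
Take $\delta_1$ small and $|\eps|\le\delta_1^2$. Multiply $b$ by a cutoff on the scale $\delta_1$, equal to $1$ on $[-\delta_1/2,\delta_1/2]\supset I$ and supported in $(-\delta_1,\delta_1)$. The resulting field has derivative $O(\delta_1)$, which we may assume to be at most $\eta/2$. Let $s_t$ be its flow started from $s$. By Gronwall's lemma, the derivatives of order $j$ of $s_t$ in $(s,\eps)$ are $O(e^{j\eta t})$. For $s\in I$, the path $\gamma(s_t)$ solves \eqref{eq:ham}.

\begin{lem}\label{lem:fiber}
For $|s|<\delta_1$ and $n\in E$ with $\|n\|<\delta_1$, there is a path $(\zeta(t))_{t\ge0}$, smooth in $(s,n,\eps)$, with $\zeta_m(0)=n$ and
\begin{equation}\label{eq:decay}
\|\zeta(t)\|\le2\|n\|e^{-3t/4},\qquad\|\nabla^j\zeta(t)\|\le Ce^{-(3/4-j\eta)t}\quad(1\le j\le27).
\end{equation}
Put $\xi(t)=\gamma(s_t)+\zeta(t)$, $n_t=\zeta_m(t)$ and $\xi[s,n]=\xi(0)$. If $s\in I$, then $\xi(\cdot)$ solves \eqref{eq:ham} and $H(\xi(t))=0$. Moreover $\xi(t)=\xi[s_t,n_t]$ if $\|n\|<\delta_1/2$. If $s=s_*$, then $p(t)\equiv0$.
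\end{lem}

\begin{proof}
With $\mathcal M(t)=\cN(\gamma(s_t)+\zeta(t))-\cN(\gamma(s_t))$, we solve
\begin{gather*}
(\zeta_y,\zeta_\sigma)(t)=-\int_t^\infty(\mathcal M_y,\mathcal M_\sigma)(r)\,dr,\qquad
\zeta_q(t)=-\int_t^\infty e^{-(r-t)\Lambda}\mathcal M_q(r)\,dr,\\
\zeta_m(t)=e^{-t\Lambda}n+\int_0^te^{-(t-r)\Lambda}\mathcal M_m(r)\,dr .
\end{gather*}
For the norms $\sup_te^{(3/4-j\eta)t}\|\zeta(t)\|$, $0\le j\le28$, the linear integral operator has norm at most $4$. So the right-hand side is an $\eta$-contraction on $\{\|\zeta(t)\|\le2\delta_1e^{-3t/4}\text{ for all }t\}$, and the first bound follows.

For the derivatives, write $\mathcal M=\int_0^1\nabla_\xi\cN(\gamma(s_t)+r\zeta)\zeta\,dr$. Then $\nabla^j\mathcal M$ equals $\nabla_\xi\cN(\gamma(s_t)+\zeta)\nabla^j\zeta$ plus terms of total order at most $j$, each containing a factor $\nabla^i\zeta$ with $0\le i<j$. The induction and interpolation used in Lemma~\ref{lem:center} now give the second bound.

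For $s\in I$, adding the equations for $\gamma(s_t)$ and $\zeta$ shows that $\xi(\cdot)$ is a solution. Its energy is constant and tends to $0$. The identity $\xi(t)=\xi[s_t,n_t]$ follows from uniqueness. For $s=s_*$, all Picard iterates have zero momentum.
\end{proof}

The $x$-component of $\xi[s,n]$ vanishes at $(s,n)=0$. When $\eps=0$, its derivative there is triangular with the identity on the diagonal. So $(s,n)$ are smooth coordinates near $x=0$, with $\partial_ys(0)=1+O(\eps)$. In these coordinates the curve $\gamma_x$ is $\{n=0\}$. Let $P(x)$ be the $p$-component of $\xi[s,n]$, and let
\[
\Omega=\{x\text{ near }0:\ s(x)\in I\}.
\]

\begin{prop}\label{prop:HJ}
There are a number $\ell_*=\eps/\beta+O(\eps^2)$, a smooth real function $\ell$ and a smooth map $\nu$ with values in $\R\times F$ such that the following holds. We have $\ell(0)=0$, $\partial_y\ell(0)=1+O(\eps)$, and $\ell=\ell_*$ on $\{s=s_*\}$. Put
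\[
w=2\beta(\ell_*-\ell),\qquad a=\langle\nu,\Delta\rangle,\qquad J_j=\int_0^at^je^{-wt}\,dt .
\]
Then $P=w\nu$, and on $\Omega$
\begin{equation}\label{eq:eik}
\nabla\ell=\nu,\qquad\langle\nu,Bx\rangle+\cR(J_0)=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:V}
V:=\beta\ell_*^2=\int_0^{s_*}\langle\gamma_p(s),\gamma_x'(s)\rangle\,ds .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} Let $\mathcal L=\langle p,\partial_pH\rangle-H=\cR(\vartheta e^{-\vartheta}+e^{-\vartheta}-1)$, and define
\[
\psi(s,n)=\int_0^s\langle\gamma_p,\gamma_x'\rangle-\int_0^\infty\big[\mathcal L(\xi(t))-\mathcal L(\gamma(s_t))\big]\,dt .
\]
This function is smooth by \eqref{eq:decay}. Let $s$ be interior to $I$ and let $\partial$ be a directional derivative in $(s,n)$. Along any family of solutions, Hamilton's equations give
\[
\partial\mathcal L=\langle p,\partial\dot x\rangle+\langle\dot p,\partial x\rangle=\tfrac d{dt}\langle p,\partial x\rangle .
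\]
We apply this to $\xi(t)$ and to $\gamma(s_t)$. By \eqref{eq:decay}, the difference of the two boundary terms at time $t$ tends to $0$. The boundary term of $\gamma$ at time $0$ cancels the derivative of the first integral. What remains is $\partial\psi=\langle P,\partial x\rangle$. So $\nabla\psi=P$ in the interior of $\Omega$ when $\eps\ne0$. By continuity in $(s,n,\eps)$, this holds on all of $\Omega$, also for $\eps=0$.

{\bf Step 2.} On $\{s=s_*\}$ we have $P=0$ and $\mathcal L\equiv0$. So on this set $\nabla\psi=0$ and $\psi$ equals the integral in \eqref{eq:V}. By Taylor's formula,
\[
\psi(s,n)=\psi(s_*,0)-(s-s_*)^2\,\mathsf c(s,n)
\]
with $\mathsf c$ smooth. Since $Q=O_1$ and $\nabla M=O_1$, we have $\psi(s,0)=2\eps s-\beta s^2+O(|s|^3+|\eps|^3)$. Hence $\mathsf c(0,0)=\beta+O(\eps)$. Set
\[
\ell_*=s_*\sqrt{\mathsf c(0,0)/\beta},\qquad\ell=\ell_*+(s-s_*)\sqrt{\mathsf c/\beta}.
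\]
Then $\ell(0)=0$. As $\psi(0,0)=0$, we get \eqref{eq:V} and $\psi=V-\beta(\ell-\ell_*)^2$.

The map $\nu=P/w$ is smooth, because $P$ vanishes on $\{s=s_*\}$ and $w$ is $s-s_*$ times a non-vanishing smooth function. Dividing $\nabla\psi=P$ and $H(x,P)=0$ by $w$ gives \eqref{eq:eik} where $w\ne0$, and the rest follows by continuity.
\end{proof}

\subsection{The transport equation}\label{sec:transport}
Define
\[
a_1=h\langle\nu,(0,\iota'(y))\rangle+\tfrac12\langle\nabla\nu\,\Delta,\Delta\rangle,\qquad\Sigma=\cR(J_1),\qquad g=\cR\big(e^{-wa}a_1+\beta J_2\big).
\]
Let us check that $a_1$ is a smooth function of $x$ with values in $\cW_\rho$. The terms that are affine in $\iota(z)$ cause no difficulty, since a bounded linear form on $E$ has coefficients in $\cW_\rho$. The remaining term has the form $\langle\mathsf B\iota(z),\iota(z)\rangle$ with $\mathsf B:E\to F$ bounded. The linear form $m\mapsto(\mathsf Bm)_j=\sum_i\mathsf B_{ij}m_i$ has norm $\sum_i|\mathsf B_{ij}|\rho^i\le\|\mathsf B\|(2\rho)^{-j}$. Hence $\sum_{i,j}|\mathsf B_{ij}|\rho^{i+j}\le\|\mathsf B\|$, as required.

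Thus $\Sigma$ and $g$ are smooth, and they vanish at $x=0$. Along $\gamma_x$ we have
\[
\Sigma=s\big(\tfrac12+O(|s|+|\eps|)\big),\qquad \ell=s\big(1+O(|s|+|\eps|)\big).
\]
We can therefore define smooth functions $v$ and $\Psi_1$ of one variable by
\begin{equation}\label{eq:vPsi}
v(\ell)=\Sigma/\ell,\qquad\Psi_1'(\ell)=g/\Sigma\quad\text{along }\gamma_x,\qquad\Psi_1(0)=0 .
\end{equation}
Note that $v(l)=\frac12+O(|l|+|\eps|)$. Put $\Gamma=\Sigma-\ell v(\ell)$, which vanishes on $\{n=0\}$. For $x$ such that $\Lambda m\in E$, put
\[
\cX f=\nabla f\,Bx+\cR\big(e^{-wa}\,\nabla f\,\Delta\big).
\]

\begin{lem}\label{lem:transport}
There are smooth functions $\ell_1=O(\|x\|)$ and $\ell_2=O(\|x\|^2)$ such that, for $x\in\Omega$ with $\Lambda m\in E$,
\begin{equation}\label{eq:transport}
\cX\ell_1+\big(2\beta\ell_1-\Psi_1'(\ell)\big)\Sigma+g=0,\qquad\cX\ell_2+\Gamma^2=0 .
\end{equation}
\end{lem}

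\begin{proof}
Both equations have the form $\cX f+\phi_0f+\phi_1=0$, with $\phi_0,\phi_1$ smooth, $\phi_0(0)=0$ and $\phi_1(s,0)=0$. Multiply $\phi_0$ and $\phi_1$ by a cutoff in $s$ that equals $1$ near $0$. Choose its support so small that, for small $\|n\|$ and $|\eps|$, both are defined along $(s_t,n_t)$ and $|\phi_0|\le1/8$. Set
\[
f(s,n)=\int_0^\infty\exp\Big(\int_0^t\phi_0(s_r,n_r)\,dr\Big)\phi_1(s_t,n_t)\,dt .
\]
By \eqref{eq:decay} and $\phi_1(s,0)=0$, the derivatives of order $j$ of the integrand are $O(e^{(1/8-3/4+j\eta)t})$. So $f$ is smooth and $O(\|n\|)$. It is $O(\|n\|^2)$ when $\phi_1=\Gamma^2$.

On $\Omega$, the pair $(s_t,n_t)$ gives the coordinates of the solution $x(t)$ of \eqref{eq:ham}. If $\Lambda m\in E$, this solution is right-differentiable at $t=0$ in $\R\times E$, with velocity $\partial_pH(x,w\nu)$. Differentiating $f(x(t))$ at $t=0$ gives the equation.
\end{proof}

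\subsection{Back to the finite system}
All the functions above are now fixed, and we take $\delta$ small. By \eqref{eq:cone}, $\|m\|+\|\Lambda m\|\le C\delta y$ on $\cD$. Hence both $s$ and $\ell$ equal $y(1+O(\delta))$ there. Redefine $v$ and $\Psi_1$ to be constant on $[2\delta,\infty)$. They are then bounded and Lipschitz on $\R_+$, and $1/4\le v\le1$. Set
\begin{gather*}
\ell_N=\ell+\ell_1/N,\qquad a_N(z)=N\big(\ell_N(x^z)-\ell_N(x)\big),\\
\Phi(l)=N\big(V-\beta(l-\ell_*)^2\big)+\Psi_1(l),\qquad\Phi_\pm(l)=\Phi(l)\pm C_0(l\wedge1)/N,\\
S(l)=\int_0^le^{-\Phi},\qquad S_\pm(l)=\int_0^le^{-\Phi_\pm}.
\end{gather*}

\begin{prop}\label{prop:key}
For a suitable constant $C_0$, the following holds on $\cD$. We have $\ell_N=y(1+O(\delta))$ and $a_N(z_i)\in[1/2,2]$ for all $i$. Moreover,
\begin{align}
\pm e^{\Phi_\pm(\ell_N)}\,A\big[S_\pm(\ell_N)\big]&\le C\ell_N(\ell_N-\ell_*)_+^2,\label{eq:harm}\\
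|A\ell_N|+\big|\cR(a_N^2/2)-\Sigma\big|&\le Cy\big(|\ell_N-\ell_*|+1/N\big),\label{eq:drift}\\
|A\ell_2+\Gamma^2|&\le Cy\big(y|\ell_N-\ell_*|+1/N\big).\label{eq:l2}
\end{align}
\end{prop}

\begin{proof}
The first two assertions follow from $\partial_y\ell=1+O(\delta)$, $\ell_1=O(y)$ and $\|\iota(y)\|+\|\iota(z_i)\|=O(\delta)$.

{\bf Step 1.} Put $\mathfrak r=(\ell-\max(\ell_*,0))_+^3$. We claim that $\nabla\ell-\nu$, $\nabla^2\ell-\nabla\nu$, the left side of the second equation in \eqref{eq:eik} and the left sides in \eqref{eq:transport} are all $O(\mathfrak r)$ on $\cD$.

They vanish on $\Omega$. If $x\in\cD\setminus\Omega$, then $s>\max(s_*,0)$. Fix the $z_i$ and decrease $y$ until $s=\max(s_*,0)$. This takes a distance $O(\mathfrak r^{1/3})$. Each of the quantities is a $C^3$ function of $y$ with bounded derivatives. If $\eps\ne0$, it vanishes on an interval ending at the point we have reached, so its first two derivatives vanish at that point. By continuity the same holds for $\eps=0$. Taylor's formula proves the claim. We also note that
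\begin{equation}\label{eq:r}
\mathfrak r\le\ell^2|\ell-\ell_*|,\qquad\mathfrak r\le\ell(\ell-\ell_*)_+^2\le C\ell_N(\ell_N-\ell_*)_+^2+Cy/N^2 .
\end{equation}

{\bf Step 2.} By Taylor's formula and Step 1, for $t\in[0,2]$,
\begin{align*}
a_N&=a+\tfrac1N\big(a_1+\nabla\ell_1\,\Delta\big)+O(N^{-2}+\mathfrak r),\\
\Phi(\ell_N+t/N)-\Phi(\ell_N)&=wt+\tfrac1N\big((\Psi_1'(\ell)-2\beta\ell_1)t-\beta t^2\big)+O(N^{-2}).
\end{align*}
We insert these expansions in \eqref{eq:gen} and use $\cR(1)=O(y)$:
\begin{align*}
e^{\Phi(\ell_N)}A\big[S(\ell_N)\big]&=\nabla\ell_N\,Bx+\cR\Big(\int_0^{a_N}e^{\Phi(\ell_N)-\Phi(\ell_N+t/N)}\,dt\Big)\\
&=\big[\langle\nu,Bx\rangle+\cR(J_0)\big]+\tfrac1N\big[\cX\ell_1+(2\beta\ell_1-\Psi_1'(\ell))\Sigma+g\big]\\
&\qquad+O(y/N^2+\mathfrak r).
\end{align*}
Both brackets are $O(\mathfrak r)$ by Step 1. Replacing $\Phi$ by $\Phi_\pm$ multiplies the integrand by $e^{\mp C_0t/N^2}$. This lowers (for $\Phi_+$) or raises (for $\Phi_-$) the expression by at least $cC_0y/N^2$. For $C_0$ large, \eqref{eq:harm} follows from \eqref{eq:r}.

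{\bf Step 3.} We have $A\ell_N=\langle\nu,Bx\rangle+\cR(a)+O(y/N+\mathfrak r)$. Since $a-J_0$ and $a^2/2-J_1$ are $O(|w|)$, Step 1 and \eqref{eq:r} give \eqref{eq:drift}. Finally $\nabla\ell_2=O(y)$, so $A\ell_2=\cX\ell_2+O(y^2|w|+y/N)$. This gives \eqref{eq:l2} in the same way.
\end{proof}

\section{Occupation times and the last spike}\label{sec:occ}

We treat the two regimes together, with a space scale $\kappa$:
\begin{itemize}
\item[(S)] $\eps\in(0,\eps_0]$ and $N\eps^2\to\infty$, with $\kappa=\ell_*$;
\item[(C)] $\sqrt N\eps\to\theta\in\R$, with $\kappa=N^{-1/2}$.
\end{itemize}
In both cases $N\kappa\to\infty$. We set
\[
\omega=\frac{N\ell_N}{1+N\ell_N},\qquad f_1(l)=\frac1{1+Nl},\qquad f_2(l)=|l-\ell_*|\wedge2\delta .
\]
On $\cD$ we have $f_1(\ell_N)=1-\omega$ and $f_2(\ell_N)=|\ell_N-\ell_*|$. In products with $\omega$, functions of one variable are evaluated at $\ell_N$.

\subsection{A one-dimensional Green operator}
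For bounded $f$ and $l\in[0,\infty]$, define
\[
Gf(l)=\int_0^\infty S(l\wedge t)f(t)\,\frac{Ne^{\Phi(t)}}{v(t)(t+1/N)}\,dt,\qquad T=G1(\infty).
\]
Define $G_\pm$ in the same way from $\Phi_\pm$ and $S_\pm$. Then $G_\pm f=(1+O(1/N))Gf$ for $f\ge0$. With $\Phi_\theta(r)=2\theta r-\beta r^2$, the Green operator of $\Upsilon$ killed at $0$ is
\[
G_\theta f(r)=\int_0^\infty\Big(\int_0^{r\wedge t}e^{-\Phi_\theta}\Big)f(t)\,\frac{2e^{\Phi_\theta(t)}}t\,dt .
\]
We define an operator $\hat G$ on $C([0,\infty])$ by $\hat G\hat f\equiv\hat f(1)$ in case (S), and by $\hat G=G_\theta/G_\theta1(\infty)$ in case (C).

\begin{lem}\label{lem:1d}
In case $\mathrm{(C)}$, $T\sim\sqrt N\,G_\theta1(\infty)$. In case $\mathrm{(S)}$, $T\sim KN^{-1/2}e^{NV}$ with
\begin{equation}\label{eq:K}
K=\sqrt{\frac\pi\beta}\ \frac{e^{\Psi_1(\ell_*)}}{2\,v(\ell_*)\,V}\,.
\end{equation}
If $\hat f\in C([0,\infty])$ and $f=\hat f(\cdot/\kappa)$, then $T^{-1}Gf(\kappa r)\to\hat G\hat f(r)$ uniformly on $[r_0,\infty]$, for each $r_0>0$. Finally, $Gf_1(\infty)+Gf_2(\infty)=o(T)$.
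\end{lem}

\begin{proof}
We substitute $t=\kappa r'$ in the integral.

{\it Case} (S). Put $\mathsf n=NV\to\infty$, so that $\Phi(\kappa r')=\mathsf nr'(2-r')+\Psi_1(\kappa r')$. We have $S(\kappa r')\sim\kappa/(2\mathsf n)$ uniformly on compact subsets of $(0,3/2]$. By Laplace's method, uniformly in $r\ge r_0$, the range $r'\in[1/2,3/2]$ contributes to $Gf(\kappa r)$ the amount
\[
\big(\hat f(1)+o(1)\big)\,\frac\kappa{2\mathsf n}\,\frac{Ne^{\mathsf n+\Psi_1(\ell_*)}}{v(\ell_*)}\sqrt{\frac\pi{\mathsf n}}=\big(\hat f(1)+o(1)\big)KN^{-1/2}e^{NV}.
\]
For $r'\le1/2$ we have $(Se^\Phi)(\kappa r')\le C\kappa r'e^{3\mathsf n/4}$. For $r'\ge3/2$, splitting the integral defining $S$ at $\kappa$ gives
\[
(Se^\Phi)(\kappa r')\le C\kappa\Big(e^{\mathsf nr'(2-r')}+\frac1{\mathsf n(r'-1)}\Big).
\]
These two ranges contribute $O(N\kappa e^{3\mathsf n/4})$, which is negligible.

{\it Case} (C). Here $\Phi(\kappa r')\to\Phi_\theta(r')$ and $v(\kappa r')\to1/2$, locally uniformly. The integrand of $N^{-1/2}Gf(\kappa r)$ is bounded by $C/(1+r'^2)$, uniformly in $r$. Dominated convergence gives $N^{-1/2}Gf(\kappa r)\to G_\theta\hat f(r)$, uniformly in $r$.

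For the last claim, note that the limit of the probability measures $\hat f\mapsto Gf(\infty)/T$ is carried by $(0,\infty)$. On this set $f_1(\kappa r)\to0$ locally uniformly, and so does $f_2(\kappa r)$ in case (C). In case (S), we use $f_2(\kappa r)\le|r-1|\wedge1$.
\end{proof}

In both cases $c\sqrt N\le T\le C\sqrt Ne^{NV}$, where the constants may depend on $\theta$.

\subsection{Comparison with the neuron system}

\begin{prop}\label{prop:occ}
Uniformly over initial states in $\cD$,
\begin{equation}\label{eq:rough}
\E\int_0^\tau\omega\,dt\le CT,\qquad\E\int_0^\tau\omega(f_1+f_2)\,dt=o(T).
\end{equation}
Let $\hat f\in C([0,\infty])$ take values in $[0,1]$, and let $f=\hat f(\cdot/\kappa)$. Uniformly over initial states $x$ in $\cD$ with $y\le\delta/2$,
\begin{equation}\label{eq:sharp}
\P(\tau<\infty)=o(1),\qquad\E\int_0^\tau\omega f\,dt=Gf(\ell_N(x))+o(T).
\end{equation}
\end{prop}

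\begin{proof}
{\bf Step 1.} Let $f$ be any continuous function with values in $[0,1]$. We have $(G_\pm f)'=\phi\,e^{-\Phi_\pm}$, where
\[
\phi(l)=\int_l^\infty\frac{Nf(t)e^{\Phi_\pm(t)}}{v(t)(t+1/N)}\,dt\ \ge0 .
\]
So \eqref{eq:gen} gives the exact identity $A[G_\pm f(\ell_N)]=\phi(\ell_N)A[S_\pm(\ell_N)]-\Theta_\pm$, with
\[
\Theta_\pm=\cR\bigg(\int_0^{a_N}\!\!\int_0^t\frac{f(\ell_N+r/N)\,e^{\Phi_\pm(\ell_N+r/N)-\Phi_\pm(\ell_N+t/N)}}{v(\ell_N+r/N)\,\big(\ell_N+(r+1)/N\big)}\,dr\,dt\bigg).
\]
For $t\ge l>\ell_*$ we have $\Phi_\pm(t)-\Phi_\pm(l)\le C-2\beta N(l-\ell_*)(t-l)$. Hence
\[
\phi(l)e^{-\Phi_\pm(l)}\le\frac{C\sup_{[l,\infty)}f}{(l+1/N)(l-\ell_*)}\qquad(l>\ell_*).
\]
For $\ell_N\le\ell_*$ the right side of \eqref{eq:harm} vanishes. In all cases we obtain
\begin{equation}\label{eq:main}
\pm A\big[G_\pm f(\ell_N)\big]\le\mp\Theta_\pm+C\omega f_2\sup_{[\ell_N,\infty)}f .
\end{equation}

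{\bf Step 2.} We have $\Theta_+\ge c\,\omega\min_{[\ell_N,\ell_N+2/N]}f$. For $f\in\{1,f_1,f_2\}$, the last term in \eqref{eq:main} is at most $2C\delta\,\omega f$. The constants $c$ and $C$ do not depend on $\delta$. So for small $\delta$,
\[
A[G_+f(\ell_N)]\le-c'\omega f\quad(f=1,f_1),\qquad A[G_+f_2(\ell_N)]\le-c'\omega f_2+C\omega/N .
\]
Dynkin's formula and Lemma~\ref{lem:1d} give \eqref{eq:rough}.

{\bf Step 3.} We show that the deviation $\Gamma$ from the curve $\gamma_x$ is negligible. Put $\hat\ell=\ell_N+1/N$. The function $\ell_2\hat\ell^{-2}$ is bounded. Spikes occur at rate $O(Ny)$, and each one changes $\ell_2$ by $O(\hat\ell/N)$ and $\hat\ell^{-2}$ by $O(\hat\ell^{-3}/N)$. Also $A\hat\ell^{-2}=-2\hat\ell^{-3}A\ell_N+O(y\hat\ell^{-4}/N)$. By \eqref{eq:drift} and \eqref{eq:l2},
\[
A\big[\ell_2\hat\ell^{-2}\big]=-\Gamma^2\hat\ell^{-2}+O\big(\omega(f_1+f_2)\big).
\]
Since $T\to\infty$, \eqref{eq:rough} yields $\E\int_0^\tau\Gamma^2\hat\ell^{-2}dt=o(T)$. Now $|\Gamma|/\hat\ell\le C\omega$. Distinguishing between $\omega\ge1/2$ and $\omega<1/2$, we get, for every $\eta'>0$,
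\[
|\Gamma|/\hat\ell\le\eta'\omega+\Gamma^2\hat\ell^{-2}/\eta'+C\omega f_1 .
\]
Therefore $\E\int_0^\tau|\Gamma|\hat\ell^{-1}dt=o(T)$.

{\bf Step 4.} We bound the probability of leaving $\cD$. Let $\varrho=\delta/32$ and $\mathcal V=e^{\varrho N\bar u}$. We use $e^t-1\le t+t^2$ for $|t|\le1$, and $u/2\le\lambda(u)\le u$ for $u\le2\delta$. On $\cD$ this gives
\[
A\mathcal V\le N\varrho\,\mathcal V\big((\eps+4\varrho)\bar u-\bar u^2/2\big).
\]
The right side is non-positive if $\bar u\ge\delta/2$, and at most $CN\omega e^{\varrho N\delta/2}$ otherwise. At time $0$ we have $\bar u\le\delta/2$, and at time $\tau$ we have $\bar u\ge3\delta/4$. Hence
\[
\P(\tau<\infty)\le e^{-\varrho N\delta/4}(1+CNT).
\]
This tends to $0$ once $\eps_0$ is so small that $V\le\varrho\delta/8$.

{\bf Step 5.} Let $f=\hat f(\cdot/\kappa)$. Its oscillation on intervals of length $2/N$ tends to $0$ uniformly. In the integral defining $\Theta_\pm$, the exponential is $1+O(f_2+1/N)$ and the denominator is $v(\ell_N)\hat\ell\,(1+O(f_1))$. By \eqref{eq:drift} and $\Sigma=\ell v(\ell)+\Gamma$,
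\[
\Theta_\pm=\omega f+o(1)\,\omega+O\big(\omega(f_1+f_2)+|\Gamma|/\hat\ell\big).
\]
By Steps 2 and 3, the error terms here and in \eqref{eq:main} have expected time integral $o(T)$.

We now apply Dynkin's formula to $G_\pm f(\ell_N)$ at time $\tau\wedge t$ and let $t\to\infty$. The number of spikes before $\tau$ has finite mean by \eqref{eq:rough}. So on $\{\tau=\infty\}$ we have $\ell_N\to0$, and thus $G_\pm f(\ell_N)\to0$. The event $\{\tau<\infty\}$ contributes $o(T)$ by Step 4. The upper sign in \eqref{eq:main} gives the upper bound in \eqref{eq:sharp}, and the lower sign gives the lower bound.
\end{proof}

\subsection{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorems~\ref{th:EK} and \ref{th:crit}]
{\bf Step 1.} We first find the limit law of $\mathcal I=\int_0^\tau\omega\,dt$. For a state in $\cD$, let $h_j$ be the expectation of $\mathcal I^j/(j!\,T^j)$ starting from that state. The Markov property gives Kac's formula
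\[
h_0=1,\qquad h_{j+1}=\frac1T\,\E\int_0^\tau\omega\,h_j\big(Y(t),Z(t)\big)\,dt .
\]
In particular $h_j\le C^j$ by \eqref{eq:rough}. We claim that, for all $j$ and all $r_0>0$,
\[
h_j-\hat G^j1(\ell_N/\kappa)\longrightarrow0\quad\text{uniformly on }\cD\cap\{y\le\delta/2,\ \ell_N\ge r_0\kappa\}.
\]
Assume this for $j$. The region $\{y>\delta/2\}$, where $f_2\ge\delta/4$, contributes $o(1)$ to $h_{j+1}$ by \eqref{eq:rough}. By \eqref{eq:sharp} and Lemma~\ref{lem:1d}, the contribution of $\{\ell_N<r_1\kappa\}$ vanishes as $N\to\infty$ and then $r_1\to0$. We may therefore replace $h_j$ by $\hat G^j1(\ell_N/\kappa)$ in Kac's formula. Then \eqref{eq:sharp} and Lemma~\ref{lem:1d} give the claim for $j+1$.

Now start from $u\in\cB$ with $\bar u\ge c$, for a fixed $c>0$. In case (S), $\ell_N/\kappa$ is bounded below, so $\E(\mathcal I/T)^j\to j!$. In case (C), $\ell_N/\kappa\to\infty$, so
\[
\E\big(\mathcal I/\sqrt N\big)^j\to j!\,G_\theta^j1(\infty)=\E\mathcal T_\theta^j,
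\]
by Kac's formula for $\Upsilon$. These moments are at most $j!\,C^j$, so they determine the law. Thus $\mathcal I/T$ converges to an exponential variable of mean $1$ in case (S), and $\mathcal I/\sqrt N$ converges to $\mathcal T_\theta$ in case (C). The convergence holds in law and with all moments.

{\bf Step 2.} We compare $\mathcal I$ with $L^N$, starting from $u\in\cB$. Given the past at a time $t<\tau$, the probability that there is no later spike is
\[
\exp\Big(-\sum_i\int_0^\infty\lambda\big(e^{-r}U_i(t)\big)\,dr\Big)\in\big[e^{-2N\ell_N},e^{-N\ell_N/2}\big].
\]
The conditional expectation of $|\mathbf 1_{\{L^N>t\}}-\omega|$ is therefore at most
\[
(1\wedge2N\ell_N)(1-\omega)+e^{-N\ell_N/2}\omega\le C\omega f_1 .
\]
By \eqref{eq:rough}, $\E|L^N\wedge\tau-\mathcal I|=o(T)$, uniformly on $\cB$.

At time $\tau$ all potentials are at most $1$. By Lemma~\ref{lem:enter}, the process then returns to $\cB$ after a mean time at most $C_\delta$. Put $\mathsf M_t=\sup_{u\in\cB}\E_u(L^N\wedge t)<\infty$. The strong Markov property and \eqref{eq:sharp} give
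\[
\mathsf M_t\le CT+o(1)(C_\delta+\mathsf M_t),
\]
uniformly in $t$. Hence $\sup_{u\in\cB}\E_uL^N\le CT$, and the same argument gives $\E(L^N-\tau)_+=o(T)$. We conclude that $\E|L^N-\mathcal I|=o(T)$, uniformly on $\cB$.

{\bf Step 3.} Let $U^N(0)\in\mathcal K_R^N$. The last spiking time of the process restarted at $\tau_\cB$ differs from $L^N$ by at most $\tau_\cB$, and $\E\tau_\cB=o(T)$. By Lemma~\ref{lem:enter} and the bound $\sup_\cB\E_uL^N\le CT$, the event $\{\bar U(\tau_\cB)<c\}$ is negligible, both in law and in expectation, as $N\to\infty$ and then $c\to0$. So the limit laws and limit expectations found in Step 1 hold for $L^N$.

In case (S) this gives $\E L^N\sim T\sim KN^{-1/2}e^{NV}$ and the exponential limit. The convergence of distribution functions is uniform because the limit is continuous. The continuity and the expansions of $V$ and $K$ follow from \eqref{eq:V}, \eqref{eq:vPsi} and \eqref{eq:K}, since $\ell_*$ is smooth in $\eps$ with $\ell_*=\eps/\beta+O(\eps^2)$.

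In case (C) we obtain Theorem~\ref{th:crit}. Its last formula follows from
\[
\E\mathcal T_0=\int_0^\infty\!\!\int_0^12e^{-\beta t^2(1-r^2)}\,dr\,dt=\int_0^1\sqrt{\frac\pi{\beta(1-r^2)}}\,dr=\frac{\pi^{3/2}}{2\sqrt\beta}.\qedhere
\]
\end{proof}

\end{document}
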